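# A short proof of Chen's theorem on conformally compact Einstein metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dezhong Chen constructed one-parameter families of conformally compact Einstein metrics on products of an Einstein manifold with a disc bundle over a product of Kähler–Einstein manifolds. We prove his three existence theorems together by an elementary argument. The Ricci curvatures of the relevant metrics are, up to sign, slopes of a tangent and of chords to a single graph, and the Einstein condition holds when that graph is a suitable line. One rational function then gives smoothness both at the zero section and at infinity. We also prove that the metrics in each family are pairwise non-homothetic.

## 1. The theorem

All manifolds are connected. Fix the following data.

- $(V_0,h_0)=N$ is a closed Einstein manifold with $\operatorname{Ric}(h_0)=p_0h_0$. It may be a point, in which case $p_0$ is arbitrary.
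- $(V_1,h_1)$ is $\mathbb{CP}^{k-1}$, $k\ge1$, with the Fubini–Study metric of Einstein constant $p_1=k$.
- $(V_i,h_i)$, $2\le i\le m$, are closed Kähler–Einstein manifolds with $\operatorname{Ric}(h_i)=p_ih_i$.
- For $i\ge1$, the Kähler form $\omega_i$ represents $2\pi a_i$, where $a_i\in H^2(V_i;\mathbb Z)$. When $p_i\neq0$ this follows from the normalization $c_1(V_i)=p_ia_i$ of [C].
- $q_1,\dots,q_m$ are nonzero integers with $|q_1|=1$.

Let $P$ be the circle bundle over $V_1\times\dots\times V_m$ with Euler class $\sum q_ia_i$. It is also the unit sphere bundle of a $\mathbb C^k$-bundle $E$ over $B=V_2\times\dots\times V_m$, described in §2. The disc bundle of $E$ is the one obtained by blowing down the Hopf fibration. Put
$$X=E\times N,\qquad d_i=\dim_{\mathbb R}V_i,\qquad D=\dim X-1=1+\sum_{i=0}^m d_i .$$
We assume $\dim X\ge3$; the construction in [C] assumes $\dim E\geq4$.

A metric $g$ on the interior of a compact manifold with boundary is *conformally compact* if $s^2g$ extends to a $C^\infty$ metric for some boundary defining function $s$. Such a metric is complete.

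**Theorem** (Chen [C, Theorems 1.1, 1.4, 1.5]). *Suppose that one of the following holds:*

- *(a) $p_0>0$, and $0<p_i$ for all $i\ge2$;*
- *(b) $p_0=0$, and $0<p_i<k|q_i|$ for all $i\ge2$;*
- *(c) $p_0<0$, and $p_i<k|q_i|$ for all $i\ge2$.*

*Then $X$, viewed as the product of $N$ with the open disc bundle of $E$, carries a one-parameter family of pairwise non-homothetic conformally compact Einstein metrics.*

### Previous work

Cases in which $N$ is a point go back to Bérard-Bergery [BB], Pedersen [Pe], Page–Pope [PP] and Wang–Wang [WW]. The local formulas (4) and (10) below are due to Lü–Page–Pope [LPP] for one Kähler factor and to Mann–Stelea [MS] for several. Houri–Oota–Yasui [HOY, Theorem 3 and Remark 3] give a larger local family. They describe its Einstein members by a polynomial whose values are the Einstein constants of the factors, and they note that no logarithm occurs. These three papers check regularity in particular cases and do not prove the theorem above.

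The only proof of the full theorem that I know is Chen's; see also the survey [W]. It reduces the problem to a quasi-Einstein equation and integrates a coupled system of ODEs. It obtains smoothness at the zero section from an elliptic regularity theorem, proved with harmonic coordinates and Morrey's theorem. It finds the admissible parameters by a case analysis of inequalities between radicals.

Hall [H] has a shorter, related construction of complete quasi-Einstein metrics, corresponding to Fano factors and $\dim N>1$. It also integrates the coupled system and treats the parameters by cases. It refers to [DW] for smoothness and does not address smooth conformal compactification.

### What is new

The metrics are the known ones. The contribution is the proof.

1. One curvature identity, valid for an arbitrary profile function, replaces the quasi-Einstein reduction and the coupled ODE system. It treats $N$ exactly like the other factors.
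2. Hypotheses (a), (b), (c) become the three cases of the intermediate value theorem for the single function $x+\tau(x^{-1}-x)$ on $(0,1)$.
3. An exact formula in linear coordinates on $E$ exhibits the metric as a smooth tensor. No regularity theorem or smoothness criterion is used.
4. Non-homothety, which in [C] rests on a parameter count, is proved for arbitrary diffeomorphisms.

The only curvature results we quote are the textbook formulas (2) and (3). Section 4, which is not needed for the theorem, also recovers Chen's results on $Q$-curvature and renormalized volume.

## 2. Ricci curvatures as slopes

### The bundle

Replacing every $q_i$ by $-q_i$ only reverses the circle action, so assume $q_1=1$. Let $\mathcal L\to B$ be a Hermitian line bundle with $c_1(\mathcal L)=-\sum_{i\ge2}q_ia_i$. Give it a unitary connection, locally $d+\mathrm iA$, with $dA=\sum_{i\ge2}q_i\omega_i$.

Set $E=\mathcal L^{\oplus k}$. Its unit sphere bundle is the circle bundle of $\mathcal O(-1)\otimes\mathcal L$ over $V_1\times B$, which is $P$ up to the orientation of the circles.

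In a local unitary frame of $\mathcal L$, let $z\in\mathbb C^k$ be the fibre coordinate. Put $\rho=|z|$ and $\nabla z=dz+\mathrm iAz$. Let $\theta$ be the Hopf connection form plus $A$. It is a connection form on $P$ with $d\theta=\sum_{i\ge1}q_i\omega_i$. Splitting $\nabla z$ into its components along $\mathbb Cz$ and orthogonal to $\mathbb Cz$ gives the usual polar formulas
$$\sum_j\bar z_j\,\nabla z_j=\rho\,d\rho+\mathrm i\rho^2\theta,\qquad |\nabla z|^2=d\rho^2+\rho^2\left(\theta^2+\tfrac12h_1\right).\tag{1}$$
In particular, $\rho\,d\rho$, $\rho^2\theta$ and $|\nabla z|^2$ are smooth tensors on all of $E$.

### Two standard formulas

Consider a circle bundle with metric $F\theta^2+\check g$, where $F$ is constant and $\Omega=d\theta$ is parallel on the base. Let $U$ be the unit vertical vector, let $Y,Y'$ be horizontal, and let $e_a$ be an orthonormal frame of the base. O'Neill's formulas [Be, 9.36] read
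$$\operatorname{Ric}(U,U)=\frac F4\sum_{a,b}\Omega(e_a,e_b)^2,\quad \operatorname{Ric}(U,Y)=0,\quad \operatorname{Ric}(Y,Y')=\operatorname{Ric}_{\check g}(Y,Y')-\frac F2\langle\iota_Y\Omega,\iota_{Y'}\Omega\rangle.\tag{2}$$

For a metric $dt^2+g_t$ with shape operator $L=\frac12g_t^{-1}\dot g_t$, the Riccati, Codazzi and Gauss equations [EW, §2] give the normal, mixed and tangential parts of the Ricci endomorphism as
$$-\operatorname{tr}(\dot L+L^2),\qquad \operatorname{div}L-d\operatorname{tr}L,\qquad \operatorname{Ric}_{g_t}-\dot L-(\operatorname{tr}L)L.\tag{3}$$
Here $\operatorname{div}$ and $d$ are taken along the level sets of $t$.

### The identity

Put $q_0=0$. Take constants $c_i>0$ and $0\le\ell_i\le1$ with $2c_i\ell_i=|q_i|$, for $0\le i\le m$. In particular $\ell_0=0$. For any smooth positive function $F(r)$, consider on $(1,\infty)\times P\times N$ the metric
$$g=\frac{dr^2}{F}+F\theta^2+\sum_{i=0}^m c_i(r^2-\ell_i^2)\,h_i.\tag{4}$$
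With $'=d/dr$, define
$$W=\prod_{i=0}^m(r^2-\ell_i^2)^{d_i/2},\qquad S=\frac{r^2}{W}\left(\frac{WF}{r}\right)'.\tag{5}$$
Since $\ell_0=0$ and $d_i$ is even for $i\geq1$, the function $W$ is a monic polynomial of degree $D-1$.

**Lemma.** *The Ricci endomorphism of $g$ is multiplication by*
$$-\frac{S'}{2r}\quad\text{on the span of }\partial_r\text{ and }U,\qquad\qquad -\frac{S-p_i/c_i}{r^2-\ell_i^2}\quad\text{on the horizontal lift of }TV_i.$$

Plot $S$ against $r^2$. Up to sign, these eigenvalues are the slope of the tangent and the slopes of the chords to the points $(\ell_i^2,\,p_i/c_i)$. So $g$ is Einstein if the graph lies on a line through those points.

*Proof.* Put $b_i=c_i(r^2-\ell_i^2)$ and
$$\alpha_i=\frac{b_i'}{2b_i}=\frac{r}{r^2-\ell_i^2},\qquad \beta_i=\frac{|q_i|}{2b_i}=\frac{\ell_i}{r^2-\ell_i^2},\qquad H=\frac{W'}W=\sum d_i\alpha_i,\qquad T=\sum d_i\beta_i^2 .$$
Then
$$\alpha_i'=-\alpha_i^2-\beta_i^2=-\alpha_i/r-2\beta_i^2.\tag{6}$$
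Hence $(rH)'=-2rT$, and (5) gives
$$S=r(F'+HF)-F,\qquad S'=r(F''+HF'-2TF).$$

Let $f=\sqrt F$ and $\partial_t=f\partial_r$. The shape operator $L$ equals $f'$ on $U$ and $f\alpha_i$ on the lift of $TV_i$, so $\operatorname{tr}L=f'+fH$. By (2), $\operatorname{Ric}_{g_t}$ equals $TF$ on $U$ and $p_i/b_i-2F\beta_i^2$ on the lift of $TV_i$. The tangential part in (3) is therefore diagonal. Using (6), we get
$$\begin{aligned}
\operatorname{Ric}(\partial_t,\partial_t)&=-(ff')'-Hff'-F\sum d_i(\alpha_i'+\alpha_i^2)=-\frac{S'}{2r},\\
\operatorname{Ric}(U,U)&=TF-ff''-f'(f'+fH)=-\frac{S'}{2r},\\
\operatorname{Ric}|_{TV_i}&=\frac{p_i}{b_i}-\alpha_i(F'+HF)-F(\alpha_i'+2\beta_i^2)=\frac{p_i}{b_i}-\frac{\alpha_iS}{r}.
\end{aligned}$$
These are the stated values.

It remains to see that the mixed part vanishes. Near a point of a level set, use the orthonormal frame $e_a$ consisting of $U$ and the lifts of geodesic frames of the factors. At that point, the only nonzero brackets are between two horizontal fields, and these are vertical. Thus $\langle\nabla_{e_a}e_a,e_b\rangle=\langle[e_b,e_a],e_a\rangle=0$ for all $a,b$, so $\nabla_{e_a}e_a=0$ and $\operatorname{div}e_a=0$ there. In this frame $L$ is diagonal with constant entries. Hence $\operatorname{div}L=0=d\operatorname{tr}L$. ∎

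## 3. Proof of the theorem

If $N$ is a point and (b) holds, then (c) holds with $p_0=-1$. So in case (b) we may assume $\dim N>0$.

### Step 1. Choose the line

For a parameter $\tau<1$, we prescribe
$$S(r)=2k\left((1-\tau)r^2+\tau\right).\tag{7}$$
We look for constants $c_i>0$ and $\ell_i=|q_i|/(2c_i)$ such that
$$p_i/c_i=S(\ell_i)\ \text{ for all }i,\qquad \ell_1=1,\qquad \ell_i<1\ \text{ for }i\ne1.\tag{8}$$
For $i=1$ this holds with $c_1=\frac12$. For $i=0$ it says $p_0=2k\tau c_0$. For $i\ge2$ it says that $\ell_i\in(0,1)$ is a solution of
$$\psi(x)=\mu_i,\qquad\text{where}\quad\psi(x)=x+\tau\left(\frac1x-x\right),\quad \mu_i=\frac{p_i}{k|q_i|}.\tag{9}$$

- In case (a), let $\tau\in(0,1)$ be any number with $2\sqrt\tau<\mu_i$ for all $i\geq2$. Then $\psi(0^+)=+\infty$ and $\psi(\sqrt\tau)<2\sqrt\tau<\mu_i$.
- In case (b), let $\tau=0$. Then $\psi(0^+)=0<\mu_i<1=\psi(1)$.
- In case (c), let $\tau$ be any negative number. Then $\psi(0^+)=-\infty$ and $\psi(1)=1>\mu_i$.

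In each case $\psi-\mu_i$ changes sign in $(0,1)$. Let $\ell_i$ be its smallest zero there. It is a simple root of a quadratic equation, so it depends smoothly on $\tau$.

In cases (a) and (c), the parameter of the family is $\tau$, and $c_0=p_0/(2k\tau)>0$. In case (b), the parameter is $c_0>0$.

### Step 2. One rational function

Solve (5) for $F$ by putting
$$F(r)=\frac r{W(r)}\int_1^r\frac{W(x)S(x)}{x^2}\,dx,\qquad\text{and set}\quad \Phi=\frac F{r^2-1}.\tag{10}$$
Both $W$ and $S$ are positive on $(1,\infty)$, so $F$ is too. By the Lemma, (7) and (8),
$$\operatorname{Ric}(g)=-2k(1-\tau)\,g .$$

The integrand in (10) is a Laurent polynomial whose $x^{-1}$ coefficient is $2k\tau W'(0)$. Now $W$ is $r^{d_0}$ times an even polynomial, so $W'(0)=0$ unless $d_0=1$. If $d_0=1$, then $N$ is flat and $\tau=0$. Thus no logarithm appears, and $F$ is rational.

By (8), $W$ vanishes to order exactly $k-1$ at $r=1$. Hence $F\sim S(1)(r-1)/k=2(r-1)$ as $r\to1$. Comparing leading terms gives $F\sim\kappa r^2$ as $r\to\infty$, where $\kappa=2k(1-\tau)/D$. In summary,
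$$\Phi\text{ is rational, finite and positive on }[1,\infty],\qquad\Phi(1)=1,\qquad\Phi(\infty)=\kappa.\tag{11}$$

### Step 3. Smoothness at both ends

Let $Z=B\times N\subset X$ be the zero section. Identify $X\setminus Z$ with $(1,\infty)\times P\times N$ by
$$r=\sqrt{1+|z|^2},$$
which is a smooth function on all of $X$. Then $F=\rho^2\Phi$ and $dr=\rho\,d\rho/r$. By (1), the metric (4) is exactly
$$g=|\nabla z|^2+\frac{(r^2\Phi)^{-1}-1}{r^2-1}\,(\rho\,d\rho)^2+\frac{\Phi-1}{r^2-1}\,(\rho^2\theta)^2+\sum_{i\ne1}c_i(r^2-\ell_i^2)\,h_i .$$
By (11), the two fractions are rational functions of $r$ without poles on $[1,\infty)$. So every term is smooth on $X$. Along $Z$ we have $g=|dz|^2+\sum_{i\ne1}c_i(1-\ell_i^2)h_i$, which is positive definite. Thus $g$ is a smooth metric on $X$, and it is Einstein by continuity.

The map $z\mapsto y=z/(1+r)$ identifies $E$ with its open unit disc bundle. The function $s=1/r=(1-|y|^2)/(1+|y|^2)$ is a boundary defining function, and
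$$s^2g=\frac{ds^2}{s^2F}+s^2F\,\theta^2+\sum_{i=0}^m c_i(1-\ell_i^2s^2)\,h_i .$$
By (11), $s^2F=(1-s^2)\Phi(1/s)$ is smooth and positive at $s=0$. So $g$ is conformally compact.

### Step 4. The metrics are pairwise non-homothetic

The metrics $\hat g=(1-\tau)g$ all have Einstein constant $-2k$. A homothety between two members $g,g^*$ of a family is therefore an isometry $\phi:(X,\hat g)\to(X,\hat g^*)$. We show that the two parameters agree.

**Suppose $\dim Z>0$.** By (4), the projection $\pi:X\to Z$ does not increase lengths. So
$$\pi\circ\phi|_Z:(Z,\hat g)\to(Z,\hat g^*)$$
is 1-Lipschitz. It is a homotopy equivalence of closed manifolds, so it has nonzero degree mod 2 and is onto. Hence $\operatorname{Vol}(Z,\hat g^*)\le\operatorname{Vol}(Z,\hat g)$. By symmetry, the two volumes are equal.

On the other hand, (7) and (8) give
$$\hat g|_Z=\sum_{i\ne1}\left(c_i-\frac{p_i}{2k}\right)h_i .$$
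In case (b), the volume of this metric is strictly increasing in $c_0$.

In cases (a) and (c), $\psi-\mu_i$ has the sign of $\tau$ on $(0,\ell_i)$. By (9), increasing $|\tau|$ gives it that sign on all of $(0,\ell_i]$, so the smallest zero moves to the right. Thus every $c_i$ with $i\ne1$, including $c_0=p_0/(2k\tau)$, strictly decreases with $|\tau|$, and so does the volume.

In all three cases the volume determines the parameter.

**Suppose $Z$ is a point.** Then $X=\mathbb C^k$ with $k\ge2$, and the parameter is $\tau$. The group $U(k)$ acts isometrically, and transitively on each distance sphere about $0$.

We may assume $\phi(0)=0$. Indeed, suppose $o=\phi^{-1}(0)\ne0$. Then each distance sphere about $o$ also lies in an orbit of the isometry group of $g$. The orbit of $0$ thus contains a connected sphere through $0$, hence points at every small distance from $0$, hence a ball about $0$. It then contains a ball of the same radius about each of its points, so it is all of $X$. We can therefore precompose $\phi$ with an isometry taking $0$ to $o$.

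Now $\phi$ maps each distance sphere about $0$ isometrically to the sphere of the same radius. Up to scale, these spheres have the metric $\Phi\theta^2+\frac12h_1$. By (2), its Ricci eigenvalues are $(2k-2)\Phi$, once, and $2k-2\Phi$, repeated $2k-2$ times. Their ratio determines $\Phi$. Letting the radius tend to infinity gives $\kappa=\kappa^*$, that is, $\tau=\tau^*$.

This proves the theorem. ∎

## 4. Supplement: the conformal invariants

Steps 2 and 3 apply to every solution of (8) with $\tau<1$. Up to scale, these solutions include all the metrics of [C]. In Chen's notation, the correspondence is
$$r=s_*/s,\qquad \tau=\epsilon s_*/(2k),\qquad c_0=1/s_*,\qquad \ell_i=2|A_i|s_*/|q_i|\quad(i\ge1).$$

The metric $g_+=\kappa g$ satisfies $\operatorname{Ric}(g_+)=-Dg_+$. Its volume element, integrated over $P\times N$, is $CW\,dr$, where
$$C=2\pi\kappa^{(D+1)/2}\prod_{i=0}^m\operatorname{Vol}(V_i,c_ih_i).$$
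A geodesic defining function $\sigma$ is determined by
$$\frac{d\sigma}\sigma=\sqrt{\frac{\kappa}{s^2F}}\;\frac{ds}s,\qquad \frac\sigma s\to1\ \text{ as }s\to0.\tag{12}$$
So $\log(\sigma/s)$ is smooth near $s=0$ and vanishes there. Let $\gamma$ be the boundary metric induced by $\sigma^2g_+$.

**Corollary** (compare [C, Theorem 1.10 and §5]).

1. *If $D\ge4$ is even, then $\gamma$ has zero $Q$-curvature.*
2. *If $D$ is odd, let $I$ and $J$ be the odd primitives of $W$ and $WS/r^2$. Then the renormalized volume of $g_+$ is*
$$C\left(\frac{J(1)}{2\kappa D}-I(1)\right).$$

*Proof.* (1) We use the following result of Fefferman and Graham [FG, Theorems 3.1 and 4.1]. Suppose that near the boundary $\Delta_{g_+}u=D$, where $\Delta$ is the positive Laplacian, and
$$u=\log\sigma+v+w\,\sigma^D\log\sigma,$$
with $v,w$ smooth up to the boundary and $v=0$ there. Then the boundary value of $w$ is a nonzero universal multiple of $Q_\gamma$.

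For functions of $r$ we have $\Delta_{g_+}u=-(WFu')'/(\kappa W)$. So a solution is given by
$$u'=-\frac{\kappa D}{WF}\int_1^rW(x)\,dx .$$
This function is rational and asymptotic to $-1/r$. With a suitable constant of integration, $u-\log s$ is therefore smooth at $s=0$ and vanishes there. The same holds for $u-\log\sigma$, so we may take $w=0$.

(2) Here $d_0$ is even, so $W$ is an even polynomial, and $s^2F=(J(r)-J(1))/(rW)$. The Taylor series of this function in $s$ is even below order $D$, and its term of order $D$ is $-J(1)s^D$. By (12),
$$\sigma r=1+(\text{positive even powers of }\sigma)+\frac{J(1)}{2\kappa D}\,\sigma^D+O(\sigma^{D+1}).$$
The volume enclosed by a level set is $C(I(r)-I(1))$. By definition, the renormalized volume is the constant term of its expansion in $\sigma$. Since $I(r)$ is $r^D/D$ plus lower odd powers of $r$, the constant term of $I(r)$ is $J(1)/(2\kappa D)$. ∎

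As a check, take $X=\mathbb C^2$ and $\tau=\frac14$. Then $\Phi\equiv1$ and $g$ is the hyperbolic metric. Here $C=2\pi^2$, $J(1)=0$ and $I(1)=-\frac23$, which gives the known value $4\pi^2/3$.
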